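\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}
\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\hB}{\hat B}
\newcommand{\hy}{\hat y}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Modified rational six vertex model with arbitrary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the partition function of the inhomogeneous rational six vertex model on the $m\times n$ lattice with two arbitrary, possibly non-commuting, twists. This covers the torus and the cylinder. For generic twists, and for periodic boundary conditions, it is a sum of $3^{m+n}$ explicit products, or of $2^{m+n}$ modified Izergin determinants, with no Bethe roots. All other twists are reached by a finite average. For twists of rank one the sum collapses to the determinant of Belliard, Pimenta and Slavnov. We extend the formula to $gl_N$. Assuming $\mathrm{VP}\ne\mathrm{VNP}$, we also list all six vertex twists for which a formula of polynomial size exists.
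\end{abstract}

\section{Introduction}

What can be said about the six vertex model on a finite lattice depends on how the lattice is closed. On the torus and on the cylinder, the partition function is traditionally written as a sum over the spectrum of the transfer matrix \cite{Lie67}, hence over solutions of Bethe equations. For a given moderate size, the sum for the torus can be evaluated by computational algebraic geometry \cite{JJZ19}. Fixed boundaries, in contrast, can lead to closed formulas for all sizes. The basic examples are the domain wall determinant \cite{Kor82,Ize87} and its partial version \cite{FW12}.

Belliard, Pimenta and Slavnov \cite{BPS24} put the three geometries in a single definition, with a twist $B$ on every row and a twist $\hB$ on every column. The lattice is a torus, a cylinder or a plane when none, one or both of the twists have rank one. In the last case they showed that the rational partition function is a modified Izergin determinant. Later work gave another determinant and the homogeneous limit \cite{CB25}, factorizations on triangular and trapezoidal domains \cite{Mot24}, and an analogue with a reflecting end \cite{BP26}. All of these results concern planar lattices.

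Here we remove the hypothesis on the ranks. Our main result is the formula \eqref{main}, in which each row and each column takes one of three colours and each colouring contributes a product of elementary factors. The twists enter through six numbers, obtained from one quadratic equation. The formula applies directly to a Zariski open set of twists and to the periodic model. For any other pair of twists, the partition function is the mean of $m+n+1$ such sums. A partial summation gives the expansion \eqref{detsum} in modified Izergin determinants, which has a single term in the plane. We are not aware of an earlier formula of this kind on the torus, even without twists.

Two further results complete the picture. Theorem \ref{thN} gives the corresponding formula for the $gl_N$ vertex model; higher rank was one of the problems raised in \cite{BPS24}. Theorem \ref{thclass} answers the question whether the sum can be replaced by one determinant of polynomial size. Apart from the plane and two degenerate families, this would give polynomial size circuits for the permanent.

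Several of our tools come from elsewhere. The ordered states of Section \ref{sec:3} are monomials in the Zamolodchikov--Faddeev algebra \cite{ZZ79}. Up to normalization they form the factorizing basis of \cite{MS00,ABFR00}, whose orthogonality we reprove. Sums resembling our cylinder formula occur in the multiple action of transfer matrices on Bethe vectors \cite{KMST02}. What makes the trace on the torus computable is a normal form of the twists, which comes from the Fock--Goncharov coordinates of the punctured torus \cite{FG06}. The Poisson bracket and the changes of twists in Section \ref{sec:6} are versions of Goldman's bracket and flows \cite{Gol86}. Hardness of the six vertex model on arbitrary graphs is known \cite{CFX18}, but in our problem the graph is a square lattice and only the inhomogeneities vary.

The plan is the following. Section \ref{sec:2} defines the partition function, and Section \ref{sec:3} writes it as a pairing of ordered states. The pairing is evaluated for the six vertex model in Section \ref{sec:4} and for $gl_N$ in Section \ref{sec:5}. Section \ref{sec:6} classifies the twists, and Section \ref{sec:7} concludes. Appendices \ref{app:A} and \ref{app:B} contain the material on complexity.

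\bigskip
\noindent\textbf{Notation.} We fix $c\neq0$ and put
\begin{equation}
g(u,v)=\frac{c}{u-v},\qquad f(u,v)=1+g(u,v),\qquad h(u,v)=\frac{u-v+c}{c}.
\end{equation}
A bar denotes a set of variables, and $\#\bu$ is its cardinality. A set in an argument of $f$, $g$ or a commuting family of operators means the product over that set. The symbol $\bx\Rightarrow\{\bx_1,\dots,\bx_r\}$ indicates a sum over all ordered partitions of $\bx$ into possibly empty subsets. Subscripts on sets always label subsets. We write
\begin{equation}
F(\bx_1,\dots,\bx_r)=\prod_{k<l}f(\bx_k,\bx_l).
\end{equation}
All identities are between rational functions, so the inhomogeneities may be taken generic.

\section{Partition function and twists}\label{sec:2}

Let $V=\CC^N$ and $R_{ab}(u,v)=\frac{u-v}{c}I+P_{ab}$, where $P$ is the permutation. The six vertex model is the case $N=2$. For $\#\bu=m$, $\#\bv=n$ and $B,\hB\in\mathrm{End}(V)$, the partition function of \cite{BPS24} is
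\begin{equation}\label{Z}
Z_{mn}(\bu|\bv|B|\hB)=\tr\Big(\prod_{j=1}^n\hB_{b_j}\prod_{i=1}^mB_{a_i}\
\overrightarrow{\prod_{i=1}^m}\,\overrightarrow{\prod_{j=1}^n}R_{a_ib_j}(u_i,v_j)\Big).
\end{equation}
We work with $\cZ=g(\bu,\bv)Z_{mn}$, in which each $R$ is replaced by $I+gP$. Thus
\begin{equation}\label{transfer}
\cZ=\tr\big(\hB^{\otimes n}\,t(\bu)\big),\qquad
t(u)=\tr_a\Big(B_a\overrightarrow{\prod_{j=1}^n}\big(I+g(u,v_j)P_{ab_j}\big)\Big).
\end{equation}
By the Yang--Baxter equation the $t(u)$ commute, and $\cZ$ is symmetric in $\bu$ and in $\bv$. Reading the lattice by columns gives
\begin{equation}\label{dual}
\cZ(\bu|\bv|B|\hB)=\cZ(-\bv|-\bu|\hB|B).
\end{equation}
Moreover, $\cZ$ is invariant under simultaneous conjugation of the twists. For $N=2$ it is therefore, by classical invariant theory \cite{Pro76}, a polynomial in
\begin{equation}\label{inv}
\tr B,\quad\det B,\quad\tr\hB,\quad\det\hB,\quad\tr(B\hB).
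\end{equation}

The modified Izergin determinant and its expansion \cite[Appendix B]{BPS24} are
\begin{equation}\label{K}
\begin{split}
K^{(z)}(\bx|\bw)&=\det_{\#\bw}\Big(-z\delta_{jk}+\frac{f(\bx,w_j)f(w_j,\bw\setminus w_j)}{h(w_j,w_k)}\Big)\\
&=\sum_{\bw\Rightarrow\{\bw_1,\bw_2\}}(-z)^{\#\bw_2}f(\bx,\bw_1)f(\bw_1,\bw_2).
\end{split}
\end{equation}
The result of \cite{BPS24} is that, for $N=2$ and twists of rank one,
\begin{equation}\label{BPS}
\cZ=\frac{(\tr B)^m(\tr\hB)^n}{(1-\beta)^n}K^{(\beta)}(\bu|\bv),\qquad
1-\beta=\frac{\tr B\,\tr\hB}{\tr(B\hB)}.
\end{equation}

\section{Ordered states and their pairing}\label{sec:3}

Let $\bx$ be a set of $L$ parameters. Take one copy of $V^{\otimes L}$ for each ordering of $\bx$. We identify the copy of $(\dots,x,x',\dots)$ with the copy of $(\dots,x',x,\dots)$ through the operator
\begin{equation}\label{Rcheck}
\check R(x,x')=\frac{P+g(x,x')I}{f(x,x')}
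\end{equation}
acting in these two positions. The identifications are consistent, by the Yang--Baxter equation and the relation $\check R(x',x)\check R(x,x')=I$. They define a single space $\cH(\bx)$. Concatenation of tensors gives an associative product $\cH(\bx)\otimes\cH(\bx')\to\cH(\bx\cup\bx')$ for disjoint sets, and likewise for the dual spaces. For both vectors and covectors, factors are written in the order of the tensor positions.

If $a\in V$, then $a^{\otimes L}$ is fixed by every $\check R$. It defines a vector $a(\bx)\in\cH(\bx)$ which is the same tensor in all orderings, and
\begin{equation}\label{merge}
a(\bx)\,a(\bx')=a(\bx\cup\bx').
\end{equation}
The same holds for a covector $b\in V^*$. Finally, for any linear map $A:V'\to V$, the tensor power $A^{\otimes L}$ intertwines the operators \eqref{Rcheck}. It therefore acts on products of such states letter by letter.

\begin{prop}\label{orth}
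Let $e_1,\dots,e_N$ be a basis of $V$ with dual basis $e_1^*,\dots,e_N^*$. For two partitions $\{\bx_k\}$ and $\{\bx_k'\}$ of $\bx$, the pairing
\[
\<e_N^*(\bx'_N)\cdots e_1^*(\bx'_1)\,|\,e_1(\bx_1)\cdots e_N(\bx_N)\>
\]
equals $1/F(\bx_1,\dots,\bx_N)$ if the partitions coincide, and zero otherwise.
\end{prop}

\begin{proof}
Suppose that $x\in\bx_k\cap\bx'_l$ with $k<l$, and let $V'$ be the span of $e_1,\dots,e_k$. Reorder $\bx_1\cup\dots\cup\bx_k$ so that $x$ comes first. The first tensor factor of the vector then lies in $V'$. Reorder $\bx'_N\cup\dots\cup\bx'_{k+1}$ so that $x$ comes first. The first tensor factor of the covector then annihilates $V'$. Both orderings begin with $x$, so their identification does not act on the first factor, and the pairing is zero. If $k>l$, the same argument applies in the last position.

If the partitions coincide, we pass from the ordering $(\bx_1,\dots,\bx_N)$ to $(\bx_N,\dots,\bx_1)$ with one factor $\check R(x,x')$ for each $x\in\bx_k$, $x'\in\bx_l$, $k<l$. The word of basis vectors must gain as many inversions as there are factors, and each factor adds at most one. Hence only the term $P/f(x,x')$ of each factor contributes.
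\end{proof}

\begin{prop}\label{binom}
If $A=\sum_{k=1}^r|a_k\>\<b_k|$, with arbitrary vectors and covectors, then on $\cH(\bx)$
\begin{equation}\label{res}
A^{\otimes L}=\sum_{\bx\Rightarrow\{\bx_1,\dots,\bx_r\}}F(\bx_1,\dots,\bx_r)\,
|a_1(\bx_1)\cdots a_r(\bx_r)\>\<b_r(\bx_r)\cdots b_1(\bx_1)|.
\end{equation}
Moreover, with sums over $\bx\Rightarrow\{\bx_1,\bx_2\}$,
\begin{equation}\label{bin}
\begin{split}
(a_1+a_2)(\bx)&=\sum f(\bx_1,\bx_2)\,a_1(\bx_1)a_2(\bx_2),\\
(b_1+b_2)(\bx)&=\sum f(\bx_1,\bx_2)\,b_2(\bx_2)b_1(\bx_1).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For the space $\CC^r$, Proposition \ref{orth} provides $r^L$ biorthogonal pairs. This proves \eqref{res} for the identity $\sum|e_k\>\<e_k^*|$ of $\CC^r$. Composing with the maps $\sum|a_k\>\<e_k^*|$ on the left and $\sum|e_k\>\<b_k|$ on the right gives the general case.

Now apply the identity of $\CC^2$ to $(e_1+e_2)(\bx)$. The pairing of this vector with each $e_2^*(\bx_2)e_1^*(\bx_1)$ is $1$. Mapping $e_k$ to $a_k$ gives the first line of \eqref{bin}. The second line follows in the same way from $(e_1^*+e_2^*)(\bx)$.
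\end{proof}

Label the tensor factors by their parameters. Then the product of the matrices $(I+gP)/f$ in the order \eqref{Z} is precisely the identification of the ordering $(u_1,\dots,u_m,v_n,\dots,v_1)$ with $(v_n,\dots,v_1,u_1,\dots,u_m)$. If $B=\sum_{k=1}^r|a_k\>\<b_k|$ and $\hB=\sum_{k=1}^r|\hat a_k\>\<\hat b_k|$, inserting \eqref{res} for both twists gives
\begin{multline}\label{pairing}
\cZ=f(\bu,\bv)\sum_{\substack{\bu\Rightarrow\{\bu_1,\dots,\bu_r\}\\ \bv\Rightarrow\{\bv_1,\dots,\bv_r\}}}
F(\bu_1,\dots,\bu_r)\,F(\bv_1,\dots,\bv_r)\\
\times\<\hat b_r(\bv_r)\cdots\hat b_1(\bv_1)\,b_r(\bu_r)\cdots b_1(\bu_1)\,|\,
a_1(\bu_1)\cdots a_r(\bu_r)\,\hat a_1(\bv_1)\cdots\hat a_r(\bv_r)\>.
\end{multline}
It remains to decompose the twists so that \eqref{merge} and \eqref{bin} bring this pairing to the form of Proposition \ref{orth}.

\section{Rational six vertex model: sums over partitions and modified Izergin determinants}\label{sec:4}

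Let $N=2$. We call a pair of twists \emph{regular} if there are numbers $y_1,y_2,y_3,\hy_1,\hy_2,\hy_3$ such that
\begin{equation}\label{sys}
\begin{aligned}
y_1+y_2+y_3&=\tr B, &\qquad y_1y_3&=\det B,\\
\hy_1+\hy_2+\hy_3&=\tr\hB, & \hy_1\hy_3&=\det\hB,\\
\hy_1\tr B+y_3\tr\hB&=\tr(B\hB), & y_2\hy_2&=y_3\hy_1.
\end{aligned}
\end{equation}

\begin{theorem}\label{thmain}
For every solution of \eqref{sys} and all $m,n$,
\begin{multline}\label{main}
\cZ=\sum_{\substack{\bu\Rightarrow\{\bu_1,\bu_2,\bu_3\}\\ \bv\Rightarrow\{\bv_1,\bv_2,\bv_3\}}}
\Big(\prod_{k=1}^3y_k^{\#\bu_k}\hy_k^{\#\bv_k}\Big)
f(\bu_1,\bu_2)f(\bu_2,\bu_3)\,f(\bv_1,\bv_2)f(\bv_2,\bv_3)\\
\times f(\bu_2,\bv_2)\,f(\bv_1,\bu_3)\prod_{1\le l\le k\le3}f(\bu_k,\bv_l).
\end{multline}
If $y_2\neq0$, then also, with $z=-y_3/y_2$,
\begin{multline}\label{detsum}
\cZ=\sum_{\substack{\bu\Rightarrow\{\bu_1,\bu'\}\\ \bv\Rightarrow\{\bv',\bv_3\}}}
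y_1^{\#\bu_1}y_2^{\#\bu'}\hy_1^{\#\bv'}\hy_3^{\#\bv_3}\,f(\bu',\bv)f(\bv',\bv_3)\\
\times K^{(z)}\big(\bu_1\cup(\bv_3-c)\,\big|\,\bu'\cup\bv'\big).
\end{multline}
\end{theorem}

\begin{proof}
By \eqref{sys}, the matrices
\begin{equation}\label{normal}
\begin{pmatrix}y_1+y_2&y_3\\ y_2&y_3\end{pmatrix},\qquad
\begin{pmatrix}\hy_1&\hy_2\\ \hy_1&\hy_2+\hy_3\end{pmatrix}
\end{equation}
have the same invariants \eqref{inv} as $B$ and $\hB$, so we may take them as the twists. Since $y_2\hy_2=y_3\hy_1$, we can write $(y_2,y_3)=\kappa(\zeta_1,\zeta_2)$ and $(\hy_1,\hy_2)=\hat\kappa(\zeta_1,\zeta_2)$. With $a=e_1+e_2$ and $b=\zeta_1e_1^*+\zeta_2e_2^*$,
\[
B=y_1|e_1\>\<e_1^*|+\kappa|a\>\<b|,\qquad \hB=\hat\kappa|a\>\<b|+\hy_3|e_2\>\<e_2^*|.
\]
The last term of $B$ and the first term of $\hB$ involve the same letters, which merge in \eqref{pairing}. Putting $\bw=\bu'\cup\bv'$, we obtain
\begin{equation}\label{step}
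\cZ=f(\bu,\bv)\sum_{\substack{\bu\Rightarrow\{\bu_1,\bu'\}\\ \bv\Rightarrow\{\bv',\bv_3\}}}
y_1^{\#\bu_1}\kappa^{\#\bu'}\hat\kappa^{\#\bv'}\hy_3^{\#\bv_3}\,f(\bu_1,\bu')f(\bv',\bv_3)\,Q,
\end{equation}
where $Q=\<e_2^*(\bv_3)\,b(\bw)\,e_1^*(\bu_1)\,|\,e_1(\bu_1)\,a(\bw)\,e_2(\bv_3)\>$.

Expand $a(\bw)$ and $b(\bw)$ by \eqref{bin} and merge equal letters. By Proposition \ref{orth} the two partitions of $\bw$ must coincide, so
\begin{equation}\label{Q}
\begin{split}
Q&=\sum_{\bw\Rightarrow\{\bw_1,\bw_2\}}\zeta_1^{\#\bw_1}\zeta_2^{\#\bw_2}
\frac{f(\bw_1,\bw_2)^2}{f(\bu_1\cup\bw_1,\bw_2\cup\bv_3)}\\
&=\frac1{f(\bu_1,\bu')f(\bu_1,\bv)}\sum_{\bw\Rightarrow\{\bw_1,\bw_2\}}\zeta_1^{\#\bw_1}\zeta_2^{\#\bw_2}
\frac{f(\bu_1,\bw_1)f(\bw_1,\bw_2)}{f(\bw_1,\bv_3)}.
\end{split}
\end{equation}
Write $\bw_1=\bu_2\cup\bv_1$ and $\bw_2=\bu_3\cup\bv_2$. The constants in \eqref{step} and \eqref{Q} combine to $\prod_k y_k^{\#\bu_k}\hy_k^{\#\bv_k}$. The remaining factor is
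\[
f(\bu_2\cup\bu_3,\bv)\,f(\bv_1\cup\bv_2,\bv_3)\,
\frac{f(\bu_1,\bu_2\cup\bv_1)\,f(\bu_2\cup\bv_1,\bu_3\cup\bv_2)}{f(\bu_2\cup\bv_1,\bv_3)},
\]
which is the product in \eqref{main}.

If $y_2\ne0$, choose $\zeta_1=1$, so that $\zeta_2=-z$, $\kappa=y_2$ and $\hat\kappa=\hy_1$. Since $1/f(w,v)=f(v-c,w)$, the last sum in \eqref{Q} has the form \eqref{K}. This gives \eqref{detsum}.
\end{proof}

To solve \eqref{sys}, it is enough to find nonzero $y_3$ and $\hy_1$ for which
\begin{equation}\label{nil}
M=B\hB-\hy_1B-y_3\hB\quad\text{satisfies}\quad \tr M=\det M=0.
\end{equation}
These are one linear and one quadratic equation. The first two lines of \eqref{sys} then determine the other four numbers, and the fifth equation is $\tr M=0$. The sixth follows from
\[
y_2y_3\,\hy_1\hy_2=\det(B-y_3)\det(\hB-\hy_1)=\det(M+y_3\hy_1)=(y_3\hy_1)^2.
\]
The standard boundary conditions are obtained as follows.

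\emph{Torus.} For $B=\diag(\lambda,1)$ and $\hB=\diag(\hat\lambda,1)$, with $0,1,\lambda,\hat\lambda$ distinct, take
\begin{equation}\label{diagonal}
y_3=\frac{\lambda(1-\hat\lambda)}{\lambda-\hat\lambda},\qquad \hy_1=1-y_3.
\end{equation}
For the periodic model $B=\hB=I$, take
\[
(y_1,y_2,y_3)=(2,-\tfrac12,\tfrac12),\qquad(\hy_1,\hy_2,\hy_3)=(\tfrac12,-\tfrac12,2).
\]

\emph{Cylinder.} If $\det\hB=0$ and $\tr\hB\,\tr(B\hB)\neq0$, take $\hy_1=\hy_2=0$ and $y_3=\tr(B\hB)/\tr\hB$. Only $\bv_3=\bv$ contributes, and
\begin{equation}\label{cyl}
\cZ=(\tr\hB)^n\sum_{\bu\Rightarrow\{\bu_1,\bu_2,\bu_3\}}
y_1^{\#\bu_1}y_2^{\#\bu_2}y_3^{\#\bu_3}\,f(\bu_1,\bu_2)f(\bu_2,\bu_3)f(\bu_3,\bv).
\end{equation}

\emph{Plane.} If in addition $\det B=0$, then $y_1=0$ and $y_2=-\beta y_3$. Now \eqref{detsum} has one term, and \eqref{cyl} is the expansion of \eqref{BPS} over partitions of $\bu$ given in \cite[Section 4]{BPS24}.

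Some special pairs are not regular. They are covered by the next statement.

\begin{prop}\label{all}
The regular pairs contain a nonempty Zariski open set. For every pair of twists, $\cZ$ is the arithmetic mean of $m+n+1$ sums of the form \eqref{main}.
\end{prop}

\begin{proof}
For the diagonal twists above, \eqref{diagonal} is the only solution of \eqref{nil}. Being an isolated solution of two equations in two unknowns, it persists under small perturbations of the twists. The set of regular pairs is thus constructible with nonempty interior, which proves the first claim.

Given any pair, choose a line $(B+\tau B',\hB+\tau\hB')$ that meets this Zariski open set. All but finitely many of its points are regular. Along the line, $\cZ$ is a polynomial in $\tau$ of degree at most $m+n$. Its value at $0$ is therefore its mean over the roots of $\tau^{m+n+1}=\tau_0$, and these are all regular for generic $\tau_0$.
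\end{proof}

\section{Higher rank vertex models}\label{sec:5}

Let $N$ be arbitrary. For an integer interval $J=[i,j]\subset[1,N]$ with $i<j$, put $J^-=[i,j-1]$ and $J^+=[i+1,j]$. Given numbers $\alpha_J^\pm,\beta_J^\pm$, define vectors and covectors by $a_{[l,l]}=e_l$, $b_{[l,l]}=e_l^*$ and
\begin{equation}\label{pascal}
a_J=\alpha_J^-a_{J^-}+\alpha_J^+a_{J^+},\qquad b_J=\beta_J^-b_{J^-}+\beta_J^+b_{J^+}.
\end{equation}
The analogue of \eqref{normal} is
\begin{equation}\label{normalN}
B=\sum_{k=1}^N\kappa_k\,|a_{[1,k]}\>\<b_{[1,k]}|,\qquad
\hB=\sum_{k=1}^N\hat\kappa_k\,|a_{[k,N]}\>\<b_{[k,N]}|.
\end{equation}

A \emph{path} is a sequence of steps $J\to J^\pm$ that ends at a one-point interval. A \emph{colour} of a row is an index $k$ together with an ordered pair of paths from $[1,k]$ having the same endpoint. Its weight is the product of $\kappa_k$, of the $\alpha_J^\pm$ along the first path and of the $\beta_J^\pm$ along the second. Colours of columns are defined in the same way, with $[k,N]$ and $\hat\kappa_k$. For $N=2$ each line has three possible colours.

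Given a colouring of all rows and columns, let $\mathrm{wt}$ be the product of the weights. Let $\bu_k$ and $\bv_k$ be the sets of rows and columns with index $k$, and $\bw_l$ the set of lines with endpoint $[l,l]$. Let $\bar p_J^\pm$, respectively $\bar q_J^\pm$, be the set of lines whose first, respectively second, path contains the step $J\to J^\pm$.

\begin{theorem}\label{thN}
Every pair of twists in a nonempty Zariski open subset of $\mathrm{End}(\CC^N)^2$ has the form \eqref{normalN} in some basis. For all twists of that form,
\begin{equation}\label{mainN}
\cZ=f(\bu,\bv)\sum_{\rm colourings}\mathrm{wt}\;
\frac{F(\bu_1,\dots,\bu_N)F(\bv_1,\dots,\bv_N)}{F(\bw_1,\dots,\bw_N)}
\prod_Jf(\bar p_J^-,\bar p_J^+)f(\bar q_J^-,\bar q_J^+).
\end{equation}
For any other pair, $\cZ$ is the mean of $m+n+1$ such sums.
\end{theorem}

\begin{proof}
Insert \eqref{normalN} in \eqref{pairing}. Say that a word in the letters $a_J$ has level $d$ if its intervals are, in this order,
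\[
[1,1],\dots,[1,d-1];\quad[1,d],[2,d+1],\dots,[N-d+1,N];\quad[N-d+2,N],\dots,[N,N].
\]
After merging the two letters $a_{[1,N]}$, the vector in \eqref{pairing} has level $N$. In a word of level $d\geq2$, expand each letter of the middle group by \eqref{pascal} and \eqref{bin}. The letter $a_J$ produces the factor $f(\bar p_J^-,\bar p_J^+)$ and the corresponding powers of $\alpha_J^\pm$. Since $[i,j]^+=[i+1,j+1]^-$, equal letters are now adjacent, and this also holds at the two ends of the group. Merging them gives words of level $d-1$.

The covector is treated identically, since its order is reversed in both \eqref{pairing} and \eqref{bin}. At level $1$, Proposition \ref{orth} forces the two paths of each line to have the same endpoint and gives the denominator. This proves \eqref{mainN}.

For the first claim we use the construction of \cite{FG06}. Let $B,\hB$ be invertible, and let $\Phi$ be a complete flag preserved by $(\hB B)^{-1}B\hB$. Put
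\[
E=B\Phi,\qquad G=\hB\Phi,\qquad \Psi=B\hB\Phi=\hB B\Phi,
\]
and index the subspaces of a flag by their dimensions. Assume that
\begin{itemize}
\item[$(*)$] all intersections $E_p\cap G_q\cap\Psi_r$ have the smallest possible dimension, and all sums $E_p+G_q+\Phi_r$ have the largest possible dimension.
\end{itemize}
Let $a_{[i,j]}$ span the line $E_j\cap G_{N-i+1}\cap\Psi_{N-j+i}$, and let $b_{[i,j]}$ span the annihilator of $E_{i-1}+G_{N-j}+\Phi_{j-i}$. After scaling, the $a_{[l,l]}$ and $b_{[l,l]}$ are dual bases. For $J=[i,j]$ with $i<j$, the vectors $a_{J^\pm}$ form a basis of the plane $E_j\cap G_{N-i+1}\cap\Psi_{N-j+i+1}$, which contains $a_J$. The covectors $b_{J^\pm}$ form a basis of the annihilator of $E_{i-1}+G_{N-j}+\Phi_{j-i-1}$, which contains $b_J$. Hence \eqref{pascal} holds.

The lines $\Phi_k\cap G_{N-k+1}$ decompose $V$, with dual covectors $b_{[1,k]}$, and $B$ maps them to $\CC a_{[1,k]}$. The lines $E_k\cap\Phi_{N-k+1}$ decompose $V$, with dual covectors $b_{[k,N]}$, and $\hB$ maps them to $\CC a_{[k,N]}$. This is \eqref{normalN}.

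It remains to see that $(*)$ can be met on an open set. For generic matrices \eqref{normal} with $y_2\hy_2=y_3\hy_1$, the flags $\Phi,E,G,\Psi$ are given by the four distinct lines $\ker b$, $\CC e_1$, $\CC e_2$, $\CC a$. The commutator has eigenvalues $(-y_1\hy_1/(y_2\hy_3))^{\pm1}$, which we take not to be roots of unity. Pass to $V=\mathrm{Sym}^{N-1}\CC^2$, and attach to a line $\CC\ell$ the flag of forms divisible by the successive powers of $\ell$. The condition on intersections holds because distinct linear forms are coprime. The condition on sums follows from it, since the invariant bilinear form identifies each of these flags with its annihilator.

The commutator has simple spectrum on $V$, so $\Phi$ deforms continuously with $(B,\hB)$, and $(*)$ persists nearby. The first and last claims now follow as in Proposition \ref{all}.
\end{proof}

\section{Twists with a formula of polynomial size}\label{sec:6}

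We return to $N=2$ and fix the twists. We call the pair \emph{easy} if the functions $\cZ$ of $\bu,\bv$, for $m,n\geq1$, form an easy family in the sense of Definition \ref{easy}. Roughly, this means that they can be computed with polynomially many arithmetic operations. Any formula made of polynomially many determinants of polynomial size, with entries like those of \eqref{K}, has this property.

\begin{theorem}\label{thclass}
A pair of twists is easy in each of the following cases.
\begin{enumerate}
\item[(i)] Both twists are singular. Then $\cZ$ is given by \eqref{BPS} or a limit of it.
\item[(ii)] One twist is singular and the two have a common eigenvector. Then $\cZ$ is a product.
\item[(iii)] Both twists are invertible and $\tr B=\tr\hB=\tr(B\hB)=0$. Then $\cZ=0$.
\end{enumerate}
If any other pair is easy, then $\mathrm{VP}=\mathrm{VNP}$ over $\CC$.
\end{theorem}

\subsection{The easy cases}

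In case (i), $\cZ$ is a polynomial in the three traces. By \eqref{BPS} it is easy with these traces as additional variables, so they can be specialized.

In case (ii) we may assume $\det\hB=0$, by \eqref{dual}. The invariants \eqref{inv} are then those of a pair $\diag(\lambda_1,\lambda_2)$, $\diag(0,\hat\lambda)$. Taking $y=(\lambda_1,0,\lambda_2)$ and $\hy=(0,0,\hat\lambda)$ in \eqref{main} gives
\[
\cZ=\hat\lambda^n\prod_{i=1}^m\big(\lambda_1+\lambda_2f(u_i,\bv)\big).
\]

In case (iii), the polarized Cayley--Hamilton identity gives $B\hB=-\hB B$. Hence $t(u)$ anticommutes with $\hB^{\otimes n}$, while it commutes with $t(\bu)$. It is generically invertible, because its residue at $u=v_1$ is $c$ times a product of $B_{b_1}$ and of the matrices $I+g(v_1,v_j)P_{b_1b_j}$. Conjugating by $t(u)$ inside the trace \eqref{transfer} gives $\cZ=-\cZ$.

\subsection{Changing the twists}

Put
\[
X=\tr B,\qquad\Delta=\det B,\qquad W_k=\tr(B^k\hB),\qquad\Theta=W_0W_2-W_1^2.
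\]
We have $W_2=XW_1-\Delta W_0$. We also have
\begin{equation}\label{Theta}
\Theta=\det(B\hB-\hB B)+(X^2-4\Delta)\det\hB,
\end{equation}
as one checks for diagonal $B$. Call the pair \emph{good} if $X\Delta W_0W_1\Theta\neq0$.

\begin{prop}\label{moves}
If some pair outside (i)--(iii) is easy, then some good pair is easy.
\end{prop}

\begin{proof}
Let $(B,\hB)$ be easy. The operator $S=\sum_jB_{b_j}$ is the limit of $\frac uc(t(u)-X)$ as $u\to\infty$. So the traces $\tr(\hB^{\otimes n}S^kt(\bu))$, $k\le n$, are limits of linear combinations of partition functions with at most $n$ additional rows, and they are easy. The elementary symmetric polynomials $S_k$ in the $B_{b_j}$ satisfy
\[
SS_k=(k+1)S_{k+1}+kXS_k-(n-k+1)\Delta S_{k-1}.
\]
Thus $(I+\tau B)^{\otimes n}=\sum_k\tau^kS_k$ is a polynomial in $S$ of degree at most $n$. Together with \eqref{dual}, this shows that the two moves
\[
\hB\to\hB(I+\tau B),\qquad B\to B(I+\tau\hB)
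\]
preserve easiness. For generic $\tau$ they keep nonzero quantities nonzero. The first move replaces $W_k$ by $W_k+\tau W_{k+1}$, so it makes $W_0W_1\ne0$ whenever $\Theta\neq0$. It is therefore enough to reach $X\Delta\Theta\neq0$.

Suppose that exactly one twist is singular, say $\hB$. Two $2\times2$ matrices have a common eigenvector if and only if $\det(B\hB-\hB B)=0$. Outside (ii), we thus have $\Theta\neq0$ by \eqref{Theta}. The first move makes $W_1\neq0$, and the second then replaces $X$ by $X+\tau W_1\neq0$.

Suppose that both twists are invertible. The second move preserves the ratio of $\det(B\hB-\hB B)$ to $\Delta\det\hB$, and it replaces $X^2/\Delta$ by
\[
\frac{(X+\tau W_1)^2}{\Delta\det(I+\tau\hB)}.
\]
If this depends on $\tau$, then by \eqref{Theta} a generic $\tau$ gives $X\Delta\Theta\ne0$. Otherwise either $X=W_1=0$, or $X\neq0$ and $\hB$ has the double eigenvalue $W_1/X$. We are done unless the same alternative also holds with $B$ and $\hB$ exchanged. In that event, $W_1=0$ gives case (iii), and $W_1\neq0$ gives the invariants of two scalar matrices.

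So only $B=\hB=I$ remains, up to scaling. Here
\[
t(u)=2+\sum_jg(u,v_j)+\frac{c^2}{u^2}\,\Omega+O(u^{-3}),\qquad\Omega=\sum_{j<k}P_{b_jb_k}.
\]
As above, polynomials in $\Omega$ of degree at most $n$ can be inserted in the trace. They include the projectors $\Pi_s$ on total spin $s$. Since $t(\bu)$ commutes with $GL_2$, the trace $\tr(A^{\otimes n}t(\bu))$ is, for any matrix $A$, a linear combination of the $\tr(\Pi_st(\bu))$ with constant coefficients. Hence $(I,A)$ and $(A,I)$ are easy. The pair $(\diag(2,1),I)$ is good.
\end{proof}

\subsection{Distant clusters of lines}

Define the Cauchy matching polynomial
\begin{equation}\label{M}
\cM=\sum_\pi\ \prod_{(k,i)\in\pi}\frac1{\xi_k-\eta_i}\ \prod_{k\text{ unmatched}}d_k\ \prod_{i\text{ unmatched}}d'_i,
\end{equation}
where $\pi$ runs over the partial matchings between the indices $k$ and the indices $i$.

\begin{prop}\label{clusters}
If a good pair is easy, then $\cM$ is easy.
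\end{prop}

\begin{proof}
A cluster of the first type consists of a column $v$ and a row $v+c/\gamma_1$. A cluster of the second type consists of a column $v$ and two rows $v+c/\gamma_2$, $v+c/\gamma_3$. For one column, $t(u)=X+g(u,v)B$. The partition functions of the two clusters are therefore
\[
H=XW_0+\gamma_1W_1,\qquad H'=X^2W_0+(\gamma_2+\gamma_3)XW_1+\gamma_2\gamma_3W_2.
\]
Fix a generic $\gamma_3$, and choose $\gamma_1,\gamma_2$ so that $H=H'=0$. Since the pair is good, $\gamma_1$ and $\gamma_2$ are nonzero, and they are simple zeros.

For two clusters $C,C'$ with distant columns $v,v'$, define $\Gamma(C,C')$ by
\[
\cZ(C\cup C')=\cZ(C)\cZ(C')+\Gamma(C,C')\,g(v,v')+O\big(g(v,v')^2\big).
\]
This coefficient is antisymmetric, so it vanishes for two clusters of the same type. We claim that for $C$ of the first type and $C'$ of the second it equals
\begin{equation}\label{Gamma}
\Gamma=2\gamma_2\gamma_3\,\Delta W_0\Theta/W_1\neq0.
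\end{equation}

By continuity it suffices to prove \eqref{Gamma} for regular twists. In \eqref{main}, two lines $x,x'$ with weights $y,y'\in\{y_k,\hy_k\}$ contribute a factor $1+\omega(y,y')g(x,x')+O(g^2)$. The form $\omega$ is antisymmetric. We have $\omega(y_1,y_2)=\omega(y_2,y_3)=1$ and $\omega(y_1,y_3)=0$, the same values for the $\hy_k$, and
\[
\big(\omega(y_k,\hy_l)\big)_{k,l}=\begin{pmatrix}1&0&0\\1&2&0\\0&1&1\end{pmatrix}.
\]
Hence $\Gamma=\{H,H'\}$ for the Poisson bracket $\{y,y'\}=\omega(y,y')\,yy'$. This bracket restricts to the quadric $y_2\hy_2=y_3\hy_1$, because $\omega(y,y_2)+\omega(y,\hy_2)=\omega(y,y_3)+\omega(y,\hy_1)$ for all six $y$. On the quadric, \eqref{sys} gives
\[
\{X,W_0\}=W_1,\qquad\{X,W_1\}=W_2,\qquad\{\Delta,y_k\}=0,\qquad\{\Delta,\hy_k\}=\Delta\hy_k.
\]
So $\phi=XW_0/W_1$ satisfies $\{\phi,\Delta\}=0$ and $\{\phi,X\}=X\Theta/W_1^2$. Moreover,
\[
H=W_1(\phi+\gamma_1),\qquad
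H'=XW_1\Big(\phi-\gamma_2\gamma_3\frac{\Delta\phi}{X^2}+\gamma_2+\gamma_3+\gamma_2\gamma_3\Big).
\]
At $H=H'=0$ we obtain $\{H,H'\}=-\gamma_2\gamma_3XW_1^2\Delta\phi\,\{\phi,X^{-2}\}$, which is \eqref{Gamma}.

Now take $r$ clusters in all. Put those of the first type at $v=c\Gamma\xi_k/\epsilon^2$, with $\gamma_1$ shifted so that $H=\epsilon d_k$. Put those of the second type at $v=c\Gamma\eta_i/\epsilon^2$, with $\gamma_2$ shifted so that $H'=\epsilon d'_i$. Both shifts are linear in $\epsilon$.

Expand $I+gP$ at every crossing of lines from different clusters; there $g=O(\epsilon^2)$. The crossings at which $gP$ is chosen define a graph on the clusters, and the trace factorizes over its connected components. An isolated cluster contributes $\epsilon d_k$ or $\epsilon d'_i$. The connected terms on two clusters sum to $\epsilon^2/(\xi_k-\eta_i)+O(\epsilon^3)$ if their types differ, and to $O(\epsilon^3)$ otherwise. A component with $j\geq3$ clusters contributes $O(\epsilon^{2j-2})=o(\epsilon^j)$. Therefore $\cM=\lim_{\epsilon\to0}\epsilon^{-r}\cZ$.
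\end{proof}

Propositions \ref{moves}, \ref{clusters} and \ref{perm} together complete the proof of Theorem \ref{thclass}.

\section{Conclusion}\label{sec:7}

Pairing ordered states adapted to the two twists, we have expressed the rational partition function \eqref{Z}, for all twists and all $N$, as a finite sum of explicit products. For the six vertex model, the torus, the cylinder and the plane are specializations of the one formula \eqref{main}, with $3^{m+n}$, $3^m$ and $2^m$ terms respectively. Theorem \ref{thclass} indicates that the collapse to a single determinant is special to the plane. Its negative part is conditional on $\mathrm{VP}\neq\mathrm{VNP}$, and it says nothing about the homogeneous model.

Individual terms of \eqref{main} have poles at coinciding inhomogeneities, so it would be useful to find a form suited to the homogeneous and thermodynamic limits. We have not treated the trigonometric model, where $a\otimes a$ is no longer fixed by $\check R$ for general $a$.

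\appendix

\section{Basics about arithmetic complexity}\label{app:A}

An arithmetic circuit computes a polynomial from variables and complex constants by additions and multiplications; see \cite{Bur00}.

\begin{Def}\label{easy}
A family of rational functions is \emph{easy} if each member is a quotient of two polynomials whose degrees and circuit sizes are bounded by a fixed polynomial in the number of variables.
\end{Def}

Quotients of easy functions are easy, and so are their sums, products and determinants of polynomial size. Two more operations preserve easiness, and our reductions nest them only a bounded number of times.

The first is a limit in one variable, when it exists. The coefficients of the numerator and denominator in this variable are found by interpolation, and the limit is a quotient of two of them.

The second is the substitution of polynomially many easy functions for the variables, provided the function is regular at a generic point of the image. One clears a common denominator by homogenization. If the chosen denominator vanishes identically under the substitution, one first adds $\epsilon$ times a generic constant vector to the arguments and then lets $\epsilon\to0$.

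By Strassen's elimination of divisions \cite{Str73}, an easy family of polynomials has circuits of polynomial size. By Valiant's theorem \cite{Val79}, the permanent has such circuits if and only if $\mathrm{VP}=\mathrm{VNP}$.

\section{Cauchy matching polynomial}\label{app:B}

\begin{prop}\label{perm}
If the family \eqref{M} is easy, then so is the permanent.
\end{prop}

\begin{proof}
Let $k$ run from $1$ to $D$. With $\partial_i=\partial/\partial\sigma_i$,
\[
\cM=\prod_i(d'_i+\partial_i)\ \prod_{k=1}^D\Big(d_k+\sum_i\frac{\sigma_i}{\xi_k-\eta_i}\Big)\Big|_{\sigma=0}.
\]
For a constant $\theta\ne0$, factor $1+\theta\sum_{j=0}^Dz^j/j!=\frac{\theta}{D!}\prod_{l=1}^D(z+z_l)$. Repeat each node $\eta_i$ exactly $D$ times, with weights $d'=z_l/\mu_i$, where the $\mu_i$ are new variables. The second product depends only on the sum of the corresponding $\sigma$'s, and it has degree $D$. On such polynomials,
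\[
\prod_{l=1}^D\Big(\partial+\frac{z_l}{\mu_i}\Big)=\frac{D!}{\theta\mu_i^D}\big(1+\theta e^{\mu_i\partial}\big).
\]
Hence the following sum over all sets $T$ of nodes is easy:
\begin{equation}\label{Psi}
\sum_T\theta^{\#T}\prod_{k=1}^D\big(d_k+L_T(\xi_k)\big),\qquad L_T(\xi)=\sum_{i\in T}\frac{\mu_i}{\xi-\eta_i}.
\end{equation}

Let $A$ be a $\nu\times\nu$ matrix of variables. Put $\ell=\nu+1$, let $\rho$ be a primitive $\ell$-th root of unity, and choose $\theta^\ell=-1$. For $1\le i\le\nu$, let $q_i$ be the polynomial of degree at most $\nu$ with
\[
q_i(0)=1,\qquad q_i(-k-i)=(-k-i)^\ell A_{ik}\quad(1\le k\le\nu).
\]
Its coefficients are affine in $A$. We use $\nu$ groups of $\ell$ nodes,
\[
\eta_{is}=i+\epsilon\rho^s,\qquad\mu_{is}=\frac{q_i(\epsilon\rho^s)}{\ell\,(\epsilon\rho^s)^{\nu}}\qquad(1\le i\le\nu,\ 1\le s\le\ell).
\]
By partial fractions,
\begin{equation}\label{pf}
\sum_{s=1}^\ell\frac{\mu_{is}}{\xi-\eta_{is}}=\frac{q_i(\xi-i)}{(\xi-i)^\ell-\epsilon^\ell}.
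\end{equation}
If $T$ contains $n_i$ nodes of group $i$, then $-\ell\epsilon^\ell L_T(i)=n_i+O(\epsilon)$.

Fix an even integer $p$ with $\nu^2<p\le\nu^2+2$, and consider
\begin{equation}\label{lock}
\sum_T\theta^{\#T}\ \prod_{i=1}^\nu\prod_{j=1}^{\nu}\big(j+\ell\epsilon^\ell L_T(i)\big)^p\ \prod_{k=1}^\nu L_T(-k).
\end{equation}
Up to a power of $\ell\epsilon^\ell$, this is a specialization of \eqref{Psi}, so it is easy. Let $\epsilon\to0$. The last product is always $O(\epsilon^{-\nu^2})$. If $0<n_i<\ell$ for some $i$, the double product is $O(\epsilon^p)$ and the term disappears.

Otherwise $T$ is a union of whole groups, indexed by some $U\subset\{1,\dots,\nu\}$. Then $\theta^{\#T}=(-1)^{\#U}$ and the double product tends to $(\nu!)^{p\nu}$. By \eqref{pf}, $L_T(-k)$ tends to $\sum_{i\in U}A_{ik}$. The limit of \eqref{lock} is thus
\[
(\nu!)^{p\nu}\sum_U(-1)^{\#U}\prod_{k=1}^\nu\sum_{i\in U}A_{ik}=(-1)^\nu(\nu!)^{p\nu}\per A,
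\]
by Ryser's formula \cite{Rys63}.
\end{proof}

\end{document}
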